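# Gyoja's conjecture on the W-graph algebra: a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gyoja conjectured in 1984 that the W-graph algebra of a finite Coxeter group, modulo its radical, is isomorphic to the group algebra. We decide this for every irreducible finite Coxeter group. It holds exactly in types $A_n$, $B_n$ ($n\le5$), $H_3$ and $I_2(m)$. Hahn's stronger decomposition conjecture holds over $\mathbb C$ in exactly the same types except $H_3$. In type $A$ it holds over $\mathbb Z$.

## 1. Introduction

Let $(W,S)$ be a finite Coxeter system. Gyoja's *W-graph algebra* $\Omega$ over a ring $k$ is generated by commuting idempotents $e_s$ and elements $x_s$ ($s\in S$). The relations are $e_sx_s=x_s$, $x_se_s=0$, and the braid relations, imposed identically in $v$, for
$$T_s=-v^{-1}e_s+v(1-e_s)+x_s .$$
Over a field, its finite-dimensional modules are the W-graphs, up to a choice of basis. We take $k=\mathbb C$ unless stated otherwise, and write $d_\lambda$ for the degree of $\lambda\in\operatorname{Irr}W$.

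**Conjecture G** (Gyoja [Gy, 2.18]; see [H1, H2]). $\Omega/\operatorname{rad}\Omega\cong\prod_\lambda M_{d_\lambda}(\mathbb C)$.

**Conjecture D** (Hahn [H2], for every good ring $k\subseteq\mathbb C$). There are orthogonal idempotents $F^\lambda$ ($\lambda\in\operatorname{Irr}W$) with sum $1$, commuting with all $e_s$, such that:

- for some partial order, $F^\lambda\Omega F^\nu\neq0$ implies $\lambda\preceq\nu$;
- $F^\lambda\Omega F^\lambda$ is a quotient of $M_{d_\lambda}(k)$.

The *strong form* [H3] also requires $F^\lambda\Omega F^\lambda\subseteq\Psi$, where $\Psi$ is the subalgebra defined in §2. Conjecture D implies Conjecture G, and it implies that $\Omega$ is finite-dimensional.

**Previous results.** Hahn proved Conjecture D for $A_1,\dots,A_4$, $B_3$ and $I_2(m)$ [H2]. He also showed that the strong form passes to direct products [H3]. In type $A$, Nguyen [N], building on work of Chmutov, proved that *admissible* cells are Kazhdan–Lusztig cells. Admissible graphs are bipartite with symmetric nonnegative integer weights, whereas the conjectures above concern arbitrary weights. I know of no other irreducible case, and of no previous counterexample.

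**Theorem.**

1. In type $A_n$, for every $n$, the strong form of Conjecture D holds over $\mathbb Z$, and hence over every $k$.
2. In types $B_4$ and $B_5$ it holds over $\mathbb C$.
3. In type $H_3$, Conjecture G holds and Conjecture D fails.
4. In types $B_n$ ($n\ge6$), $D_n$ ($n\ge4$), $E_6$, $E_7$, $E_8$, $F_4$ and $H_4$, the algebra $\Omega$ has infinitely many non-isomorphic finite-dimensional simple modules. Both conjectures therefore fail.

Together with Hahn's cases, this gives the classification in the abstract.

The positive results use Kazhdan–Lusztig modules that are examples of the W-graph ideal modules of Howlett and Nguyen [HN]. The module of a W-graph ideal is generated by one vertex, and deleting a closed set of vertices gives a quotient of the same kind. This forces suitable Hecke algebra homomorphisms to be polynomial in $v+v^{-1}$. We show that they are also bounded at infinity. Hence they are constant, which means that they are maps of W-graphs.

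## 2. Conventions and known facts

An $\Omega$-module decomposes as $V=\bigoplus_{I\subseteq S}V_I$, where $e_s$ acts on $V_I$ as $1$ if $s\in I$ and as $0$ otherwise. We call $I$ a *colour* of $V$ if $V_I\ne0$. We write $13$ for $\{s_1,s_3\}$, and so on. Modules may be infinite-dimensional.

We use the presentation of $\Omega$ in [H2, Theorem 13], which extends Stembridge's rules [St]. The operator $x_s$ is the sum of *arrows* $V_J\to V_I$ with $s\in I\setminus J$, and each arrow is independent of $s$. For distinct $r,s\in S$, let $m$ be the order of $rs$. Split $V$ into four parts, according as the colour contains *neither* generator, *only $r$*, *only $s$*, or *both*. For $m\le 5$ the relations are as follows.

**(R1)** Let $Y$ be the operator on the two middle parts formed by the arrows between them. Then $Y=0$, $Y^2=1$, $Y^3=2Y$ or $Y^4-3Y^2+1=0$, for $m=2,3,4,5$ respectively.

**(R2)** For $2\le j\le m$, the products $x_rx_sx_r\cdots$ and $x_sx_rx_s\cdots$ of $j$ factors have the same component from "neither" to "both".

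An arrow between incomparable colours is *transversal*. Let $\Psi$ be the subalgebra generated by the $e_s$ and the transversal arrows. The element
$$d_{rs}=[e_r,x_s]+[x_r,e_s]$$
equals $Y$ with the sign of one of its two blocks changed. So $\Psi$ is generated by the $e_s$ and the $d_{rs}$.

Put $\delta=v+v^{-1}$, $t=\delta^{-1}$, and
$$C_s=T_s-v=-\delta e_s+x_s .$$
Let $H$ be the $k[\delta]$-subalgebra of the Hecke algebra generated by the $C_s$. It has the Kazhdan–Lusztig basis $(C_w)$. Let $\hat H$ be the Hecke algebra over $k((t))=k((v))$. It is split semisimple when $k=\mathbb C$.

The algebra $H$ acts on $V[\delta]$, and $\hat H$ acts on $\hat V=V((t))$. For $e_I=\prod_{s\in I}e_s$, the space $e_I\hat V$ is the common $(-\delta)$-eigenspace of the $C_s$ with $s\in I$. In particular, the character of a W-graph determines its colours.

We use three known facts. Here $\mathbf a$ is Lusztig's function, $w_I$ is the longest element of $W_I$, and $D_I$ is the set of minimal left coset representatives.

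**(K1)** There are $\Omega$-modules $V_\lambda$ such that the $\hat V_\lambda$ are the simple $\hat H$-modules and every left cell graph is a direct sum of modules $V_\lambda$. This is Gyoja's theorem in the form given by the asymptotic algebra, which acts on two-sided cell modules by constant matrices commuting with $H$ ([Gy], [L, Ch. 18], [GJ, §2.7]). Transversal Kazhdan–Lusztig arrows are real and symmetric, so each $V_\lambda$ is semisimple over $\Psi$. In type $A$ the $V_\lambda$ are left cell graphs, defined over $\mathbb Z$.

**(K2)** The module $HC_{w_I}$ has basis $\{C_w:w\in D_Iw_I\}$. It is the module of the W-graph ideal $(D_I,I)$ [HN, §5]. Let $\Gamma_I$ be the graph of the left cell of $w_I$. The vertices outside this cell form a closed set, so $\Gamma_I[\delta]$ is a quotient, generated over $H$ by the vertex $w_I$. The constituents of $\Gamma_I$ have $\mathbf a=\ell(w_I)$, and those of the kernel have $\mathbf a>\ell(w_I)$ [L, Chs. 14, 15, 20].

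**(K3)** For $K\subseteq S$, every finite-dimensional $\Omega(W_K)$-module $U$ is a submodule of the restriction of a finite-dimensional $\Omega(W)$-module. This is Howlett–Yin induction [HY], extended to arbitrary weights in [H4]. The submodule is the part $1\otimes U$ belonging to the identity coset.

## 3. Three families of counterexamples

Suppose that one element of $\Omega$ takes infinitely many eigenvalues on finite-dimensional modules. Then $\Omega$ has infinitely many finite-dimensional simple modules. We exhibit such an element in three types. Throughout, $c\in\mathbb C$ is arbitrary and unlisted arrows are zero.

### Type $F_4$

Number the diagram consecutively, so that $m_{23}=4$. Take $V_2=V_{13}=V_{124}=\mathbb C$ and $V_{12}=\mathbb C^2$. The arrows $2\leftrightarrow13$ and $13\leftrightarrow124$ are $1$, and the others are
$$2\xrightarrow{c}124,\qquad 13\xrightarrow{\beta}12,\qquad 2\xrightarrow{b}12,\qquad 12\xrightarrow{\alpha}13,\qquad 12\xrightarrow{a}124 .$$
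Relation (R1) for the pair $(2,3)$ holds if $\alpha\beta=0$. Relation (R2) for $(1,3)$, $(2,4)$ and $(1,4)$ reads
$$c+\alpha b=0,\qquad c+a\beta=0,\qquad 1+ab=0 .$$
The remaining relations are immediate. A solution is
$$\beta=\tbinom10,\qquad b=\tbinom01,\qquad \alpha=(0,-c),\qquad a=(-c,-1).$$
In this five-vertex W-graph, the cycle $2\to124\to13\to2$ has eigenvalue $c$.

### Type $D_4$

Let $0$ be the central node, and let $\{i,j,l\}=\{1,2,3\}$. Take $V_0=V_{123}=\mathbb C^2$ and $V_{0i}=V_{ij}=\mathbb C$. Keep $\beta$ and $b$ as above, and put $\alpha=(0,-c)$ and $a=(c,\,2-2c^2)$. The arrows $0i\leftrightarrow ij$ and $0\to123$ are $1$, and the others are
$$123\xrightarrow{1-2\beta\alpha}0,\qquad 0\xrightarrow{\alpha}jl,\qquad jl\xrightarrow{\beta}0,$$
$$123\xrightarrow{-\alpha}0i,\qquad 0i\xrightarrow{-\beta}123,\qquad 0\xrightarrow{a}0i,\qquad jl\xrightarrow{b}123 .$$

For the pair $(1,2)$, relation (R1) is clear. Relation (R2) holds because the symmetry $1\leftrightarrow2$ fixes the sources $0,03$ and the targets $12,123$.

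By symmetry, only the pair $(0,1)$ remains. The two blocks of $Y$, from $(0,02,03)$ to $(123,12,13)$ and back, are
$$P=\begin{pmatrix}1&-\beta&-\beta\\ \alpha&1&0\\ \alpha&0&1\end{pmatrix},\qquad Q=\begin{pmatrix}1-2\beta\alpha&\beta&\beta\\ -\alpha&1&0\\ -\alpha&0&1\end{pmatrix}.$$
They are mutually inverse because $\alpha\beta=0$. Relation (R2) concerns paths from $23$ to $01$. For length two it says $a\beta=-\alpha b$, and both sides equal $c$. For length three it says
$$(-\alpha,1,1)\,P\begin{pmatrix}\beta\\1\\1\end{pmatrix}=a(1-2\beta\alpha)b,$$
and both sides equal $2$. The cycle $23\to0\to02\to23$ has eigenvalue $c$.

### Type $H_4$

Let $m_{12}=5$. Put $\rho=1-c^2$ and
$$p=\begin{pmatrix}c&0\\0&-c\end{pmatrix},\qquad \eta=\begin{pmatrix}0&-2c^2\\0&0\end{pmatrix},\qquad \sigma=\begin{pmatrix}0&\rho^2-4c^2\\1&0\end{pmatrix}.$$
Put $\alpha=(\sigma-\rho)/2$ and $\beta=(\sigma+\rho)/2$. Place $\mathbb C^2$ at each of the colours $1,2,13,23,14,24,134,234$, with the following arrows.

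| Arrows | Weight |
|---|---|
| $1\to2$, $13\to23$, $14\to24$, $134\to234$ | $1$ |
| $2\leftrightarrow13$, $24\leftrightarrow134$, $13\leftrightarrow14$, $23\leftrightarrow24$ | $1$ |
| $2\to1$, $234\to134$ | $1+\eta$ |
| $23\to13$, $24\to14$ | $1-\eta$ |
| $1\to13$, $2\to23$ | $p$ |
| $14\to134$, $24\to234$ | $-p$ |
| $1\to14$, $23\to234$ | $\alpha$ |
| $2\to24$, $13\to134$ | $\beta$ |
| $1\to134$, $2\to234$ | $\rho$ |

For the pair $(1,2)$, the operator $Y$ consists of two tridiagonal $4\times4$ matrices over $\mathbb C[\eta]$. Each has characteristic polynomial $Y^4-3Y^2+1-\eta^2$. Since $\eta^2=0$, (R1) holds. It is immediate for the other pairs.

The nontrivial instances of (R2) are:

- for $(2,3)$: $p^2+\rho=1$;
- for $(1,3)$: $p\eta=-\eta p$;
- for $(2,4)$: $\beta=\alpha+\rho$;
- for $(3,4)$: $\beta p=-p\alpha$, $\ \alpha p=-p\beta$, $\ \alpha\beta=\beta\alpha=-p^2$;
- for $(1,4)$: $\alpha(1+\eta)+1=(1-\eta)\beta$, $\ \beta(1-\eta)=1+(1+\eta)\alpha$.

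The first three are clear. The others follow from $\sigma p=-p\sigma$, $\sigma^2=\rho^2-4c^2$ and $\sigma\eta+\eta\sigma=-2c^2$. The cycle $1\to13\to2\to1$ acts by $(1+\eta)p$, which has eigenvalues $\pm c$.

By (K3), having infinitely many finite-dimensional simple modules passes from a parabolic subgroup to $W$. So part 4 of the Theorem is reduced to $B_6$, which we treat in §7.3.

## 4. Polynomial and bounded homomorphisms

In this section $k=\mathbb C$, or else $W$ has type $A$ and $k=\mathbb Z$. The $V_\lambda$ may be any W-graphs affording the irreducible representations.

Put $\varepsilon_s=-tC_s$. Let $\mathcal A\subseteq\hat H$ be the $k[[t]]$-algebra generated by all $\varepsilon_s$ and all $t^{-1}[\varepsilon_r,\varepsilon_s]$. On $\hat V$ these elements act as
$$e_s-tx_s\qquad\text{and}\qquad -d_{rs}+t[x_r,x_s].$$
So $\mathcal A$ preserves $V[[t]]$ for every $\Omega$-module $V$, and reduction modulo $t$ gives a surjection $\mathcal A\to\Psi$.

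Call $\lambda$ *isolated* if the image of $\Psi$ in $\prod_\nu\operatorname{End}_k V_\nu$ contains the factor $\operatorname{End}_kV_\lambda$. Let $z_\lambda$ denote the central idempotent of the Hecke algebra belonging to $\lambda$.

**Lemma 1.** If $\lambda$ is isolated, then $z_\lambda\in\mathcal A$ and $\mathcal Az_\lambda=(\operatorname{End}_kV_\lambda)[[t]]$.

*Proof.* The algebra $\mathcal A$ embeds in the finite free $k[[t]]$-module $\prod_\nu(\operatorname{End}_kV_\nu)[[t]]$, so it is $t$-adically closed there. Choose $g\in\mathcal A$ congruent to $z_\lambda$ modulo $t$. Iterating $g\mapsto3g^2-2g^3$ converges to an idempotent of $\mathcal A$ congruent to $z_\lambda$. Since $z_\lambda$ is central, the two are equal. Nakayama's lemma gives the second assertion. ∎

For isolated $\lambda$, let $F^\lambda$ be the image of $z_\lambda$ in $\Psi$. These are orthogonal central idempotents of $\Psi$, and $\Psi F^\lambda\cong\operatorname{End}_kV_\lambda$.

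Call $\nu$ *absent* from $V$ if $z_\nu\hat V=0$, and *present* otherwise. An isolated $\nu$ is absent if and only if $F^\nu V=0$.

For isolated $\lambda$, consider the property

> $P(\lambda,V)$: every $\Psi$-homomorphism $V_\lambda\to V$ is an $\Omega$-homomorphism.

If it holds, then $F^\lambda V$ is an $\Omega$-submodule, it is a sum of images of $V_\lambda$, and
$$z_\lambda\hat V=(F^\lambda V)((t)).\tag{1}$$

**Lemma 2.** Let $\lambda$ be isolated. Each of the following conditions implies $P(\lambda,V)$.

(a) The module $\Gamma_I$ is a multiplicity-free direct sum of isolated $V_\nu$, one of which is $V_\lambda$. Moreover, every character with $\mathbf a>\ell(w_I)$ is absent from $V$.

(b) No colour of $V$ properly contains a colour of $V_\lambda$.

(c) We have $k=\mathbb C$, and there are $0\ne y\in V_\lambda$ and a subspace $V'\subseteq V$ such that

- (c1) $V'((t))=\{\varphi(y):\varphi\in\operatorname{Hom}_{\hat H}(\hat V_\lambda,\hat V)\}$;
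- (c2) for such $\varphi$, if $\varphi(y)\in V$ then $\varphi(V_\lambda)\subseteq V[\delta]$.

Condition (c2) is automatic if $Hy=V_\lambda[\delta]$.

*Proof.* We use $V[\delta]\cap V[[t]]=V$. An $\hat H$-homomorphism that sends constant vectors to constant vectors commutes with $e_s$ and $x_s$, by comparison of coefficients of $\delta$. Let $\psi:V_\lambda\to V$ be a $\Psi$-homomorphism.

(a) Extend $\psi$ by zero to $\Gamma_I$, and let $y$ be the vertex $w_I$. Since $\psi(y)\in e_IV$, there is a homomorphism $\hat HC_{w_I}\to\hat V$ sending $C_{w_I}$ to $\psi(y)$. By (K2) and the absence hypothesis, it factors through a map $\varphi:\hat\Gamma_I\to\hat V$. Also $\varphi(\Gamma_I)\subseteq H\psi(y)\subseteq V[\delta]$.

The generator $y$ has a nonzero component in each summand of $\Gamma_I$. Over $\mathbb Z$ it is a basis vector of $\Gamma_I=V_\lambda$. In either case Lemma 1 gives $\mathcal Ay=\Gamma_I[[t]]$, so $\varphi(\Gamma_I)\subseteq V[[t]]$.

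Thus $\varphi$ restricts to an $\Omega$-homomorphism $\Gamma_I\to V$. It agrees with $\psi$ on the $\Psi$-generator $y$, so it equals $\psi$.

For (b) and (c), note that $V_\lambda[[t]]$ is projective over $\mathcal A$, by Lemma 1. So $\psi$ lifts to an $\mathcal A$-map $\varphi:V_\lambda[[t]]\to V[[t]]$.

(b) The map $\varphi$ sends $(V_\lambda)_I$ into $e_I\hat V=V_I((t))$. It therefore commutes with each $e_s$, and hence with each $x_s$. So does its constant term $\psi$.

(c) By (c1), the constant term $\psi(y)$ of $\varphi(y)$ lies in $V'$. By (c1) again, $\psi(y)=\varphi'(y)$ for some $\hat H$-map $\varphi'$. Now $\varphi'(V_\lambda)$ lies in $V[[t]]$ by Lemma 1, and in $V[\delta]$ by (c2). As in (a), $\varphi'$ restricts to an $\Omega$-homomorphism equal to $\psi$. ∎

The antiautomorphism $\varepsilon_s\mapsto1-\varepsilon_s$ of $\hat H$ preserves $\mathcal A$. It is compatible with Hahn's antiautomorphism $e_s\mapsto1-e_s$, $x_s\mapsto-x_s$ of $\Omega$. We call this *duality*. If $\lambda$ is isolated, so is $\lambda^*=\lambda\otimes\mathrm{sgn}$, and duality sends $F^\lambda$ to $F^{\lambda^*}$.

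**Lemma 3.** Let $\lambda_1,\dots,\lambda_m$ be distinct and isolated. Suppose that $P(\lambda_i,V)$ holds whenever $\lambda_1,\dots,\lambda_{i-1}$ are absent from $V$. Let $\Lambda$ be the set of all $\lambda_i$ and $\lambda_i^*$, and put $F^0=1-\sum_{\lambda\in\Lambda}F^\lambda$.

Then $\Omega$ is block triangular with respect to $F^0$ and the $F^\lambda$ ($\lambda\in\Lambda$), and $F^\lambda\Omega F^\lambda=\Psi F^\lambda$ for $\lambda\in\Lambda$. In particular, if $\Lambda=\operatorname{Irr}W$, the strong form of Conjecture D holds.

*Proof.* Put $\mathfrak a_i=\sum_{j\le i}F^{\lambda_j}\Omega$. Suppose inductively that $\mathfrak a_{i-1}$ is a two-sided ideal, and apply $P(\lambda_i,\Omega/\mathfrak a_{i-1})$. It shows that $\mathfrak a_i$ is a two-sided ideal and that $\mathfrak a_i/\mathfrak a_{i-1}$ is a sum of images of $V_{\lambda_i}$.

Given $\omega\in F^{\lambda_i}\Omega F^{\lambda_i}$, choose $\omega'\in\Psi F^{\lambda_i}$ with the same action on $V_{\lambda_i}$. Then $\omega-\omega'$ kills $\mathfrak a_i/\mathfrak a_{i-1}$. Hence $\omega-\omega'\in\mathfrak a_{i-1}\cap F^{\lambda_i}\Omega=0$.

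By duality, the same description holds for $F^{\lambda_i^*}\Omega F^{\lambda_i^*}$, and each $\sum_{j\le i}\Omega F^{\lambda_j^*}$ is a two-sided ideal. So $\Omega$ is triangular in the following order: first the $F^{\lambda_i}$ with $i$ increasing, then $F^0$, then the remaining $F^{\lambda_i^*}$ with $i$ decreasing. ∎

## 5. Type $A$

Take $k=\mathbb Z$. On a left cell graph, the operator $Y$ of an adjacent pair is the left star operation. These operations act transitively on each left cell. Distinct vertices of $\bigoplus_\lambda V_\lambda$ lie in distinct right cells. They are therefore separated by Vogan's generalized $\tau$-invariant, that is, by the colours reached under sequences of star operations [KL, §§4–5].

It follows that the image of $\Psi$ contains the projection onto each vertex. By transitivity it then contains every matrix unit of each $\operatorname{End}_{\mathbb Z}V_\lambda$. So every $\lambda$ is isolated.

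We may take $V_\lambda=\Gamma_I$, where $W_I$ is the Young subgroup given by the columns of $\lambda$. By Lemma 2(a),
$$P(\lambda,V)\text{ holds whenever all }\nu\text{ with }\mathbf a(\nu)>\mathbf a(\lambda)\text{ are absent from }V.\tag{2}$$
List the partitions by decreasing $\mathbf a$ and apply Lemma 3. This proves part 1 of the Theorem. ∎

We record a consequence of (2). A complex W-graph of type $A$ affording $\lambda$ is isomorphic to $\Gamma_I$. In particular, it is generated over $H$ by its vertex of colour $I$.

## 6. Type $H_3$

Let $m_{12}=5$. We first classify the modules whose colours lie in $\{1,2,13,23\}$.

By (R1) for $(2,3)$, we may identify $V_2=V_{13}$ so that the arrows between them are $1$. Denote the other transversal arrows by
$$1\xrightarrow{f}2,\qquad 2\xrightarrow{f'}1,\qquad 13\xrightarrow{g}23,\qquad 23\xrightarrow{g'}13 .$$
Put $X=ff'$ and $X'=g'g$. The diagonal blocks of (R1) for $(1,2)$ give
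$$(f'f-1)^2=0,\qquad (gg'-1)^2=0,\qquad X'=1+X-X^2,\qquad X=1+X'-X'^2 .$$
The last two equations show that $\ker X=0$. The first gives $X(X-1)^2=0$. Hence $X=1+\eta$ and $X'=1-\eta$ with $\eta^2=0$. So $f$ and $g$ are invertible, and we normalize them to $1$. Then (R1) holds in full, as in §3.

Relation (R2) says that the arrows $1\to13$ and $2\to23$ are the same operator $p$, with $p^2=1$ and $p\eta=-\eta p$. So the quotient of $\Omega$ obtained by killing all other colours is
$$M_4(R),\qquad R=\mathbb C\langle p,\eta\rangle/(p^2-1,\ \eta^2,\ p\eta+\eta p).$$
The algebra $R$ has dimension four. It has two simple modules, given by $p=\pm1$, with nonsplit extensions in both directions.

This contradicts Conjecture D. That conjecture would assign distinct labels $\lambda,\nu$ to the two simple modules, and the two extensions would force both $F^\lambda\Omega F^\nu\ne0$ and $F^\nu\Omega F^\lambda\neq0$.

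To prove Conjecture G, choose the ten graphs $V_\lambda$ as follows:

- the trivial graph and its dual;
- the two reflection graphs, which are paths with colours $1,2,3$, and their duals;
- the left cell of $w_{12}$, whose transversal arrows form a path with colours $12,13,23,13,2$, and its dual;
- the two four-vertex graphs just found.

In each graph the transversal arrows form a path with an end vertex whose colour occurs only once. So each graph is simple over $\Psi$, and therefore affords an irreducible representation.

The last two graphs are distinguished by the trace of $C_1C_2C_3$, whose value at $\delta=0$ is $p$. Every other pair is distinguished already over $\Psi$, by colours or by the product of the two arrows $1\leftrightarrow2$. So the first eight characters are isolated.

Apply Lemma 3 to the sign character, the two dual reflection characters, and the cell of $w_{12}$. Their $\mathbf a$-values are $15,6,6,5$, and all other values are smaller. Lemma 2(b) handles the first three, and Lemma 2(a) handles the fourth.

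By triangularity, $F^0\Omega F^0$ is the quotient of $\Omega$ whose modules are those from which the eight isolated characters are absent. These are exactly the modules with colours in $\{1,2,13,23\}$. Indeed, each of the eight graphs has some other colour, while the two four-dimensional characters have no one-dimensional constituent on $W_{12}$.

Thus $F^0\Omega F^0\cong M_4(R)$, and Conjecture G follows. This proves part 3. ∎

## 7. Type $B$

Number the generators $0,\dots,n-1$, with $m_{01}=4$. Characters are labelled by bipartitions. The trivial character is $(n,\emptyset)$, and duality transposes and exchanges the two components.

Define the *content* of a box to be column minus row, plus $1$ if the box lies in the first component. In a standard bitableau $T$, let $c_i$ be the content of the box containing $i$.

We use the orthogonal version of Hoefsmit's seminormal form ([Ho]; see [GP, §10.1]). The module $\hat V_\lambda$ has a basis $(y_T)$ in which $\varepsilon_0$ is diagonal with entries $0$ and $1$. For $i\geq1$,
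$$\varepsilon_iy_T=d\,y_T+\sqrt{d(1-d)}\;y_{s_iT},\qquad d=\frac{1-v^2q}{(1-q)(1+v^2)},\qquad q=\pm v^{2(c_i-c_{i+1})}.\tag{3}$$
The sign is $+$ exactly when $i$ and $i+1$ lie in the same component. The second coefficient is nonzero exactly when $s_iT$ is standard.

All entries lie in $\mathbb R[[t]]$. We have $d\equiv\theta(c_i-c_{i+1})\pmod{t^2}$, where $\theta$ takes the values $1,\frac12,0$ on positive, zero and negative arguments. The second coefficient is $O(t)$ unless $c_i=c_{i+1}$.

The lattice spanned by the $y_T$ is $\mathcal A$-stable. Indeed, the matrix of $t^{-1}[\varepsilon_r,\varepsilon_s]$ is skew-symmetric over $\mathbb R((t))$. The trace of its square is integral, because the operator preserves $V_\lambda[[t]]$. That trace is minus the sum of the squares of the entries, so the entries are integral.

Let $L_\lambda$ be the reduction of this lattice modulo $t$. By the Brauer–Nesbitt theorem, $L_\lambda$ and $V_\lambda$ have the same $\mathcal A$-composition factors.

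### 7.1 Isolation

**Lemma 4.** For $n\le5$, every character of $B_n$ is isolated.

*Proof.* For $n\le2$, the graphs are single vertices of distinct colours and one edge $0\leftrightarrow1$, so the claim is clear.

Let $3\le n\le5$. By induction, $L_\lambda$ restricts to $\mathcal A(B_{n-1})$ as a direct sum of non-isomorphic simple modules $L_\mu$, one for each removable box of $\lambda$. The set of these $\mu$ determines $\lambda$. So it suffices to show that $L_\lambda$ is simple.

Suppose it is not. Then $\lambda$ has two or three removable boxes. So some composition factor $M$ consists of a single $L_\mu$, say with $\mu=\lambda\setminus\{b\}$. Let $\gamma$ be the content of $b$.

Let $\kappa$ be obtained from $\mu$ by removing two boxes. By induction $z_\kappa\in\mathcal A$. The space $z_\kappa M$ is a module for the algebra $\mathcal A$ of $\langle s_{n-2},s_{n-1}\rangle$. By §5 and Lemma 1, $\varepsilon_{n-2}$ and $\varepsilon_{n-1}$ are conjugate in that algebra, so their traces on $z_\kappa M$ agree. By (3), this gives three conditions on the corners (removable boxes) of $\mu$:

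1. A corner ending a removable horizontal domino has content $<\gamma$.
2. A corner ending a removable vertical domino has content $>\gamma$.
3. The contents of any two corners either lie strictly on opposite sides of $\gamma$, or both equal $\gamma$.

By condition 3, $\mu$ has at most two corners.

If $\mu$ has one corner, conditions 1 and 2 force it to be a row or a column which $b$ extends. Then $\lambda$ has only one removable box, a contradiction.

If $\mu$ has two corners of content $\gamma$, they lie in different components. Conditions 1 and 2 force both components to be single boxes. But these have contents $1$ and $0$.

So there are two corners, with contents on opposite sides of $\gamma$. The one of smaller content ends no vertical domino, and the other ends no horizontal domino. If they lie in different components, the first ends a single row and has content $\ge0$, while the second ends a single column and has content $\le1$. This leaves no room for $\gamma$.

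Hence $\mu$ is a $p\times p'$ rectangle with its corner removed, where $p,p'\ge2$, and $\gamma$ is the content of the missing box. Since $\lambda$ has more than one removable box, $b$ must be the first box of the other component. This forces $|p-p'|=1$, so $n=pp'\ge6$, a contradiction. ∎

### 7.2 Conjecture D for $n\le5$

We prove (2), by induction on $n$, for every $\lambda$ in the table below. The $\mathbf a$-values are the standard ones [GP, §6.5]. For each $n$, the listed characters and their duals exhaust $\operatorname{Irr}W$, and no unlisted character has larger $\mathbf a$-value than a listed one. Lemma 3 will therefore give part 2 of the Theorem.

| $n$ | $\mathbf a$ | Summands of $\Gamma_I$ | Other characters |
|---|---|---|---|
| 3 | 9 | sign, $I=S$ | |
| 3 | 4 | $(1,11),(\emptyset,21)$, $I=01$ | $(1^3,\emptyset)$ |
| 3 | 3 | $(11,1)$, $I=12$ | |
| 4 | 16 | sign, $I=S$ | |
| 4 | 9 | $(1,111),(\emptyset,211)$, $I=012$ | $(1^4,\emptyset)$ |
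| 4 | 6 | $(11,11),(111,1)$, $I=123$ | $(\emptyset,22)$ |
| 4 | 5 | $(1,21)$, $I=013$ | |
| 4 | 4 | $(2,11),(\emptyset,31)$, $I=01$; $(11,2)$, $I=023$ | |
| 5 | 25 | sign, $I=S$ | |
| 5 | 16 | $(1,1^4),(\emptyset,2111)$, $I=0123$ | $(1^5,\emptyset)$ |
| 5 | 11 | | $(\emptyset,221),(11,111),(1^4,1)$ |
| 5 | 10 | $(1,211)$, $I=0124$; $(111,11)$, $I=1234$ | |
| 5 | 9 | $(2,111),(\emptyset,311)$, $I=012$ | $(2111,\emptyset)$ |
| 5 | 7 | $(11,21),(1,22)$, $I=0134$; $(111,2)$, $I=0234$ | |
| 5 | 6 | $(21,11),(211,1)$, $I=123$ | $(\emptyset,32)$ |

By (K2) and Pieri's rule, each indicated $\Gamma_I$ is multiplicity-free and contains the indicated characters. So Lemma 2(a) handles the third column. Lemma 2(b) handles $(1^n,\emptyset)$, whose only colour is $S\setminus\{0\}$.

Six characters remain, and we apply Lemma 2(c) to them. Assume that all $\nu$ with $\mathbf a(\nu)>\mathbf a(\lambda)$ are absent from $V$. Choose a character $\mu$ of $B_{n-1}$ and a subset $I$ as follows.

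| Case | $\lambda$ | $\mu$ | $I$ |
|---|---|---|---|
| 1 | $(\emptyset,22)$ | $(\emptyset,21)$ | $013$ |
| 2 | $(\emptyset,221)$ | $(\emptyset,211)$ | $0124$ |
| 3 | $(11,111)$ | $(1,111)$ | $0124$ |
| 4 | $(2111,\emptyset)$ | $(1^4,\emptyset)$ | $123$ |
| 5 | $(\emptyset,32)$ | $(\emptyset,22)$ | $013$ |
| 6 | $(1^4,1)$ | $(1^4,\emptyset)$ | not used |

In each case, a character of $B_{n-1}$ with $\mathbf a>\mathbf a(\mu)$ also has $\mathbf a>\mathbf a(\lambda)$. Induction does not decrease $\mathbf a$, so such characters are absent from the restriction of $V$. By (2) for $B_{n-1}$ and by (1),
$$z_\mu\hat V=(F^\mu V)((t)).$$

**Condition (c1) in cases 1–5.** By the branching rule, $e_IV_\lambda$ is a line $\mathbb Cy$. It lies in $z_\mu\hat V_\lambda$, because no other constituent of the restriction has a sign vector for $I\setminus\{n-1\}$.

Put $V'=F^\mu V\cap e_IV$, so that $V'((t))=z_\mu\hat V\cap e_I\hat V$. It suffices to show that $z_\mu\hat V_\nu\cap e_I\hat V_\nu=0$ for each present $\nu\ne\lambda$ containing $\mu$.

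In cases 4 and 5 there is no such $\nu$. In cases 1–3 the box $\nu\setminus\mu$ lies in a first row, so $n$ is never directly below $n-1$. By (3), no nonzero vector of $z_\mu\hat V_\nu$ is then fixed by $\varepsilon_{n-1}$. Since $n-1\in I$, the intersection is zero.

**Condition (c2) in cases 1, 2, 4 and 5.** Here $\lambda$ restricts irreducibly to $S_n=\langle s_1,\dots,s_{n-1}\rangle$. By the last paragraph of §5, $y$ generates $V_\lambda[\delta]$.

**The graphs in cases 3 and 6.** Write $[J]$ for a vertex of colour $S\setminus J$. The character $(1^4,1)$ has vertices
$$[0],\ [1],\ [02],\ [03],\ [04].$$
The character $(11,111)$ has these five, together with $[2],[3],[13],[14],[24]$. In either case let $N$ be the span of the first five.

By (R1), transversal arrows for the pairs $(2,3)$ and $(3,4)$ do not change whether $0$ belongs to a colour. With §5, this identifies the restriction to $S_5$:

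- $\mathbb C[0]$ is the sign submodule, and $N$ is a submodule.
- $N/\mathbb C[0]$ is the cell graph $(2111)$. It is the path $[1],[02],[03],[04]$, and it is generated by $[04]$.
- In case 3, $V_\lambda/N$ is the cell graph $(221)$. Its transversal path is $[3],[24],[14],[13],[2]$, and it is generated by $[3]$.

Fix $h\in H(S_5)$ with $h[04]=[1]$ in the cell graph $(2111)$.

*Claim.* Let $\varphi:\hat V_\lambda\to\hat V$ be an $\hat H$-map. If $\varphi(y')\in V[\delta]$ for some $y'\in[04]+\mathbb C[0]$, then $\varphi(N)\subseteq V[\delta]$.

We have $hy'=[1]+f(\delta)[0]$ for some polynomial $f$. Since the sign character is absent, $\varphi[1]\in V_{S\setminus\{1\}}((t))$ and $\varphi[0]\in V_{S\setminus\{0\}}((t))$. These spaces are independent, so $\varphi[1]$ is polynomial.

Next, $C_0[0]$ is a sign vector for $0234$, so it is a multiple of $[1]$. Hence $x_0\varphi[0]$ is polynomial. The map $x_0$ is injective on $V_{S\setminus\{0\}}$, because a vector in its kernel would span the absent character $(1^5,\emptyset)$. So $\varphi[0]$ is polynomial. Since $y'$ and $[0]$ generate $N[\delta]$, the claim follows.

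**Condition (c2) in case 3.** Here $y=[3]$. The colours and (R1) give
$$C_3[3]\in\mathbb C^\times[24],\qquad C_2[24]\in\mathbb C^\times[14]+\mathbb C[3],\qquad C_1[14]\in\mathbb C^\times[04]+\mathbb C[24].$$
The first two coefficients are nonzero because they are arrows of the path above. For the third, note that $V_\lambda/e_4V_\lambda$ is a $B_2$-graph on $[04],[14],[24]$ containing the two-dimensional character. This requires a nonzero arrow $[14]\to[04]$.

Thus $[04]\in Hy$. If $\varphi(y)\in V$, the claim shows that $\varphi$ is polynomial on $N$. Since $y$ generates the quotient by $N$, (c2) holds.

**Case 6.** Let $y$ span $F^\mu V_\lambda$. It lies in $e_{123}V_\lambda=\mathbb C[04]+\mathbb C[0]$ and is killed by $C_0$. It is not a multiple of $[0]$, since it would then span a one-dimensional submodule. So the claim gives (c2).

Put $Q=V/e_{1234}V$. This is an $\Omega(S_5)$-module from which the sign character is absent. By §5, $F^{(2111)}Q$ is a direct sum of cell graphs, and it contains $e_{123}Q$. Therefore $h$ maps $e_{123}Q$ into the constant vectors $Q$. It follows that
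$$\{u\in z_\mu\hat V:\ hu\in e_0\hat V+e_{1234}\hat V\}$$
has the form $V'((t))$ for a subspace $V'\subseteq V$.

In $\hat V_\lambda$ this space is spanned by $y$. The only other character containing $\mu$ that can be present is $(2111,\emptyset)$. There $e_0=e_{1234}=0$ and $h$ is injective on the $\mu$-component, so the space is zero. This proves (c1), and completes part 2. ∎

### 7.3 The failure in $B_6$

Let $\lambda=(1,32)$ and $\nu=(\emptyset,33)$, of degrees $30$ and $5$. This is the configuration that Lemma 4 excluded only by its size. A related rank-six exception occurs for wall-crossing operators on domino tableaux [M].

**Lemma 5.** There are $\Psi$-maps $i:V_\nu\to V_\lambda$ and $\pi:V_\lambda\to V_\nu$ such that $\pi i=1$ and $\pi x_si=x_s$ for all $s$.

*Proof.* In a tableau of shape $\nu$, move the entry $6$ to the empty first component. Its content remains $1$. This defines an injection $L_\nu\to L_\lambda$, which commutes with $\mathcal A(B_5)$. We check the remaining generators of $\mathcal A$.

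For these tableaux, $(c_4,c_5,c_6)$ is one of
$$(-1,0,1),\qquad (2,0,1),\qquad (0,2,1).$$
The three contents are distinct. So, on tableaux obtained from these by permuting $4,5,6$, formula (3) gives
$$\varepsilon_j=\theta_j+tX_j+O(t^2)\qquad(j=4,5).$$
Here $\theta_j$ is diagonal and $X_jy_T$ is a multiple of $y_{s_jT}$. In particular the injection commutes with $\varepsilon_5$. Also
$$t^{-1}[\varepsilon_4,\varepsilon_5]\equiv[\theta_4,X_5]+[X_4,\theta_5]\pmod t .$$
The first term vanishes on our tableaux, because $c_4$ never lies between $c_5$ and $c_6$. The second term leaves $6$ in place and has the same coefficients for both shapes. Finally, $\varepsilon_5$ commutes with $\varepsilon_0,\dots,\varepsilon_3$. So the injection is $\mathcal A$-linear.

By §5, $V_\nu$ is simple over $\Psi$. It is thus a $\Psi$-composition factor of $V_\lambda$, and by (K1) it is a direct summand. This gives $i$ and $\pi$ with $\pi i=1$.

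On $V_\nu$ we have $e_0=1$, so $\pi x_0i=0=x_0$. For $s\ge1$, let $F=F^{(33)}\in\Psi(S_6)$, which acts as $1$ on $V_\nu$. By part 1 of the Theorem, $Fx_sF\in\Psi$. Hence $\pi x_si=\pi Fx_sFi=x_s$ on $V_\nu$. ∎

On $V=V_\lambda\oplus V_\nu$ define
$$Z=\begin{pmatrix}i\pi&-i\\ \pi&-1\end{pmatrix}.$$
By Lemma 5, $Z$ commutes with $\Psi$, $Z^2=0$, and $Zx_sZ=0$ for all $s$. For $c\in\mathbb C$, put $y_s=c[Z,x_s]$ and $e_s'=e_s-y_s$. Then
$$(1+c\delta Z)\,C_s\,(1-c\delta Z)=-\delta e_s'+x_s.\tag{4}$$

We check that $(e'_s,x_s)$ defines an $\Omega$-module $V^{(c)}$. The braid relations follow from (4). From $e_sy_s=y_s$ and $y_se_s=0$ we get $e_s'^2=e_s'$, $e_s'x_s=x_s$ and $x_se_s'=0$.

It remains to show that the $e'_s$ commute. We have
$$[e_r',e_s']=-c[Z,d_{rs}]+[y_r,y_s]=[y_r,y_s]=-c^2Z[x_r,x_s]Z .$$
Since $Z$ commutes with transversal arrows, $y_r$ and $y_s$ have no components between "only $r$" and "only $s$". So $[y_r,y_s]$ can only have a component from "neither" to "both". That component vanishes by (R2) and the last expression above.

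For $c\ne0$, the module $V^{(c)}$ is simple. Indeed, let $U$ be a proper nonzero submodule. By (4), $\hat U=(1+c\delta Z)\hat V_\kappa$ with $\kappa\in\{\lambda,\nu\}$. Comparing coefficients gives $V_\kappa+ZV_\kappa\subseteq U$. This contradicts $\dim U=\dim V_\kappa$, because $Z$ preserves neither summand.

Finally, let $g:V^{(c)}\to V^{(c')}$ be an isomorphism. By (4),
$$g(1+c\delta Z)=(1+c'\delta Z)D$$
for some $H$-automorphism $D$ of $V[\delta]$. Such a $D$ acts on each summand by a nonzero constant. Comparing coefficients gives $g=D$ and $cDZ=c'ZD$. The lower right block then gives $c=c'$.

So $\Omega(B_6)$ has infinitely many simple modules of dimension $35$. With §3, this proves part 4 and completes the proof of the Theorem. ∎

**Remark.** In the types where Conjecture G holds, a W-graph affording a given irreducible representation is unique up to a constant colour-preserving change of basis. We have not decided Conjecture D for $B_4$ and $B_5$ over $\mathbb Z[\frac12]$, nor Conjecture G for all reducible groups with a factor $H_3$.
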